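\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Abil}{\mathcal A_6^{\rm bil}}
\newcommand{\Gbil}{\Gamma_6^{\rm bil}}
\newcommand{\Gnat}{\Gamma_6^\natural}

\title{Theta Series and the Moduli Space\\ of Bilevel-6 Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $\mathcal A_t^{\rm bil}$ be Mukai's moduli space of abelian surfaces carrying a polarisation of type $(1,t)$ and a weak bilevel structure. It is rational for $2\le t\le 5$ by~\cite{Mu}, and of general type for odd $t\ge17$ by~\cite{Sa}. Here and below, birational invariants are those of a smooth projective model. The purpose of this note is to give an elementary proof of the following theorem of Sankaran and Spandaw~\cite{SS}.

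\begin{thmA}
The geometric genus and the Kodaira dimension of $\Abil$ satisfy $p_g(\Abil)\ge3$ and $\kappa(\Abil)\ge1$.
\end{thmA}

What is needed is three independent cusp forms of weight~$3$. In~\cite{SS} they are supplied by the arithmetic lifting of Gritsenko and Nikulin~\cite{GN}. They are told apart by their divisors, which are found from Borcherds product expansions and a study of the branch locus and the toroidal boundary. That argument can be shortened by comparing characters instead of divisors. Indeed, Gritsenko and Hulek~\cite{GH} had already used lifts to obtain canonical forms on double and triple covers of the moduli space of $(1,6)$-polarised abelian surfaces. The existence of the forms then still rests on the lifting theorem for Jacobi forms with character (\cite{GN}, Theorem~1.12) and the Hecke operators behind it.

Our method is to write the forms down as theta series of the lattices $D_4$ and $A_2\oplus A_2$. Modularity comes from Poisson summation, cuspidality from an alternating coefficient, and nonvanishing from three sums of at most eight equal terms. No lifting, product expansion or particular compactification is involved. Apart from textbook facts, we quote only Freitag's general correspondence between cusp forms and canonical forms, which the earlier arguments also use.

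The ingredients have a history. Determinants were used as harmonic coefficients to construct cusp forms by Maa\ss~\cite{Ma}. Quaternary theta series of degree~$2$ underlie Yoshida's lifting~\cite{Yo}, studied in weight~$3$ by B\"ocherer and Schulze-Pillot~\cite{BS1}. The same authors obtain paramodular forms in~\cite{BS2} by letting the summation variables run over different lattices. Invariance is checked on generators, as in~\cite{Gr} and~\cite{SS}. What we add is a choice of series that yields all three forms, together with a direct verification.

\section{The modular group}

By~\cite{Mu} (see also \cite{SS}, Section~1), $\Abil$ is the quotient of the Siegel upper half-plane $\HH_2$ by $\Gbil=\Gnat\cup\zeta\Gnat$, where $\zeta=\diag(-1,1,-1,1)$ and
\[
\Gnat=\left\{\gamma\in\Sp(4,\ZZ)\;\middle|\;\gamma-I\in
\begin{pmatrix}
6\ZZ&\ZZ&6\ZZ&6\ZZ\\
6\ZZ&6\ZZ&6\ZZ&36\ZZ\\
6\ZZ&\ZZ&6\ZZ&6\ZZ\\
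\ZZ&\ZZ&\ZZ&6\ZZ
\end{pmatrix}\right\}.
\]
Write $(a;b)=(a_1,a_2;b_1,b_2)$ for the column vector ${}^\top(a_1,6b_1,a_2,b_2)\in\QQ^4$. In these coordinates the standard symplectic form is $\det(a,a')+6\det(b,b')$. The paramodular group $\Gamma_6$ is the stabiliser in $\Sp(4,\QQ)$ of the lattice $\Lambda=\{(a;b)\mid a,b\in\ZZ^2\}$, and it contains $\Gbil$.

For $g\in\SL(2,\ZZ)$ define elements $j_1(g)$, $j_2(g)$ of $\Gamma_6$ by
\[
j_1(g)(a;b)=(ga;b),\qquad j_2(g)(a;b)=(a;gb).
\]
They form two commuting subgroups $G_1$ and $G_2$, and $\zeta=j_1(-I)$. We also need $u\in\Gamma_6$, given by
\[
u(a_1,a_2;b_1,b_2)=(a_1+6b_2,\,a_2;\,b_1+a_2,\,b_2),
\]
and the generators $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ of $\SL(2,\ZZ)$.

\begin{lemma}\label{gen}
$\Gamma_6$ is generated by $G_1$, $G_2$ and $u$.
\end{lemma}

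\begin{proof}
Put $v_1=(1,0;0,0)$ and $v_2=(0,1;0,0)$. We reduce $\gamma\in\Gamma_6$ by multiplying it on the left by the proposed generators.

The group $G_1G_2$ moves $\gamma v_1$ to a vector $(0,m;0,n)$. This has symplectic product~$1$ with some vector of $\Lambda$, so $\gcd(m,6n)=1$. Applying $u$ gives $(6n,m;m,n)$. Both halves are now primitive, so $G_1G_2$ moves this vector to $(0,1;-1,0)$. Then $u$ takes it to $v_2$, and $G_1$ to $v_1$.

We may therefore assume $\gamma v_1=v_1$, so that $\gamma v_2=(k,1;b)$. Using in turn $G_2$, a power of $u$ and a power of $j_1(T)$, all of which fix $v_1$, we move $\gamma v_2$ to $(k,1;*,0)$, to $(k,1;0,0)$ and to $v_2$. An element of $\Gamma_6$ fixing $v_1$ and $v_2$ preserves their orthogonal complement in $\Lambda$, so it lies in~$G_2$.
\end{proof}

\begin{lemma}\label{kernel}
Let $p=2$ or $3$. Suppose that $\Gamma_6$ acts on a set, and that $u$, $j_\nu(-I)$ and $j_\nu(T^p)$ act trivially for $\nu=1,2$. Then $\Gbil$ acts trivially.
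\end{lemma}

\begin{proof}
The triangle group $\langle S,T\mid S^2=(ST)^3=T^p=1\rangle$ has order $6$ if $p=2$ and $12$ if $p=3$. Its natural surjection onto $\operatorname{PSL}(2,\ZZ/p)$ is therefore an isomorphism. Hence $j_\nu(g)$ acts trivially whenever $g\equiv I\bmod p$.

In the coordinates $(a;b)$, the generators of Lemma~\ref{gen} are block lower triangular mod~$6$. So the two diagonal blocks define a homomorphism
\[
r:\Gamma_6\to\SL(2,\ZZ/6)^2,\qquad
r(\gamma)=\left(
\begin{pmatrix}\gamma_{11}&\gamma_{13}\\ \gamma_{31}&\gamma_{33}\end{pmatrix},
\begin{pmatrix}\gamma_{22}&\gamma_{24}/6\\ 6\gamma_{42}&\gamma_{44}\end{pmatrix}\right),
\]
which is trivial on $u$ and on $\Gnat$. Write $\gamma\in\Gnat$ as a word in the generators and delete every $u^{\pm1}$. This changes neither its action nor its image under $r$. What is left is $j_1(g)j_2(g')$ with $g\equiv g'\equiv I\bmod6$, which acts trivially. Finally, $\zeta$ acts trivially by hypothesis.
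\end{proof}

\section{Theta series and canonical forms}

We use coordinates $(\tau,z,w)$ on $\HH_2$, where
\[
Z=\begin{pmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{pmatrix}
=\begin{pmatrix}\tau&6z\\6z&6w\end{pmatrix},
\]
and put $e(x)=e^{2\pi ix}$. An element $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of $\Sp(4,\QQ)$ acts on functions by $(F|\gamma)(Z)=\det(CZ+D)^{-3}F(\gamma Z)$. Then $j_1(T)$, $u$ and $j_2(T)$ add $1$ to $\tau$, $z$ and $w$ respectively, and
\begin{align*}
F|j_\nu(-I)&=-F(\tau,-z,w),\\
F|j_1(S)&=\tau^{-3}F(-1/\tau,\ z/\tau,\ w-6z^2/\tau),\\
F|j_2(S)&=w^{-3}F(\tau-6z^2/w,\ z/w,\ -1/w).
\end{align*}

For each of $p=2$ and $p=3$ we choose a real $4$-dimensional space $V$ with a positive definite quadratic form $Q(x)=\frac12x\cdot x$, a lattice $L\subset V$ with dual lattice $M$, and linear maps $\sigma,J:V\to V$.

For $p=2$, let $V$ be the Hamilton quaternions, with basis $1,\mathbf i,\mathbf j,\mathbf k$ and $Q(x)=|x|^2/2$. Let $M=\ZZ^4\cup(\ZZ+\frac12)^4$ be the ring of Hurwitz quaternions. Its dual $L=D_4$ consists of the elements of $M$ with $|x|^2$ even. Put
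\[
Jy=\mathbf iy,\qquad \sigma y=(2+\mathbf i+\mathbf j)y.
\]

For $p=3$, let $V=\CC^2$ with $Q(x)=(|x_1|^2+|x_2|^2)/3$. Let $M=\ZZ[\rho]^2$, where $\rho=e(1/3)$. Its dual is $L=\sqrt{-3}\,M\cong A_2\oplus A_2$, where $\sqrt{-3}=i\sqrt3$. Put
\[
J(y_1,y_2)=(-y_2,y_1),\qquad \sigma y=\sqrt{-3}\,(y+Jy).
\]

In both cases we have
\begin{equation}\label{data}
Q(L)\subset\ZZ,\quad pQ(M)\subset\ZZ,\quad \sigma M\subset L,\quad
Q(\sigma y)=6Q(y),\quad y\cdot Jy=0.
\end{equation}
For cosets $\alpha,\beta\in M/L$ define
\begin{equation}\label{theta}
\Theta_{\alpha,\beta}(Z)=\sum_{x\in\alpha,\ y\in\beta}
(x\cdot J\sigma y)\;e\big(Q(x)\tau+(x\cdot\sigma y)z+Q(y)w\big).
\end{equation}
The argument of $e$ is $\frac12\operatorname{tr}(NZ)$, where $N$ is the Gram matrix of $x$ and $\sigma y/6$. So the series converges absolutely and locally uniformly on $\HH_2$. Moreover, only positive definite $N$ contribute, because $x\cdot J\sigma y=0$ when $x$ and $\sigma y$ are linearly dependent.

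\begin{proposition}\label{modular}
For $p=2$ and for $p=3$, every $\Theta_{\alpha,\beta}$ is a cusp form of weight~$3$ for $\Gbil$, with trivial character.
\end{proposition}

\begin{proof}
Fix $p$ and let $W$ be the span of the $\Theta_{\alpha,\beta}$. By~\eqref{data}, $x\cdot\sigma y$ is an integer, and $Q$ is constant mod~$\ZZ$ on each coset, with values in $\frac1p\ZZ$. So $u$ fixes $\Theta_{\alpha,\beta}$, while $j_1(T)$ and $j_2(T)$ multiply it by the $p$th roots of unity $e(Q(\alpha))$ and $e(Q(\beta))$.

In~\eqref{theta}, replace $(x,y)$ by $(-x,y)$ if $p=2$, and by $(\bar x,\bar y)$ if $p=3$. This preserves $Q$. It preserves each coset, since $2M\subset L$ in the first case and $\bar\rho\equiv\rho\bmod\sqrt{-3}$ in the second. It changes the signs of both $x\cdot\sigma y$ and $x\cdot J\sigma y$. Hence $\Theta_{\alpha,\beta}$ is odd in $z$, that is, fixed by $j_1(-I)$ and $j_2(-I)$.

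Now extend the inner product bilinearly to $V\otimes_\RR\CC$, and for $v$ in that space put $\theta_\alpha(\tau,v)=\sum_{x\in\alpha}e(Q(x)\tau+x\cdot v)$. Since $L$ has rank~$4$ and covolume~$p$, Poisson summation for the Gaussian gives the usual inversion formula
\begin{equation}\label{poisson}
\theta_\alpha(-1/\tau,v/\tau)=\tau^2\,e\big(Q(v)/\tau\big)
\sum_{\delta\in M/L}c_{\alpha\delta}\,\theta_\delta(\tau,v),
\qquad c_{\alpha\delta}=-\tfrac1p\,e(-\alpha\cdot\delta).
\end{equation}
Fix $y$ and take $v=z\sigma y+sJ\sigma y$. By~\eqref{data}, $Q(v)=6z^2Q(y)+O(s^2)$, so the exponential factor in~\eqref{poisson} has zero derivative at $s=0$. Differentiating there, we find that the functions
\[
\phi_{\alpha,y}(\tau,z)=\sum_{x\in\alpha}(x\cdot J\sigma y)\,e\big(Q(x)\tau+(x\cdot\sigma y)z\big)
\]
satisfy
\[
\phi_{\alpha,y}(-1/\tau,z/\tau)=\tau^3\,e\big(6z^2Q(y)/\tau\big)
\sum_\delta c_{\alpha\delta}\,\phi_{\delta,y}(\tau,z).
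\]
Multiplying by $\tau^{-3}e\big(Q(y)(w-6z^2/\tau)\big)$ and summing over $y\in\beta$ gives
\[
\Theta_{\alpha,\beta}|j_1(S)=\sum_\delta c_{\alpha\delta}\,\Theta_{\delta,\beta}.
\]

For $j_2(S)$ we fix $x$ instead. The adjoint $\sigma^*$ of $\sigma$ also multiplies $Q$ by~$6$, and $J^*=-J$. So $v=\sigma^*(zx-sJx)$ satisfies
\[
y\cdot v=z(x\cdot\sigma y)+s(x\cdot J\sigma y),\qquad Q(v)=6z^2Q(x)+O(s^2).
\]
The same calculation, applied to $\theta_\beta(w,v)$, gives $\Theta_{\alpha,\beta}|j_2(S)=\sum_\delta c_{\beta\delta}\Theta_{\alpha,\delta}$. Thus $\Gamma_6$ preserves $W$ by Lemma~\ref{gen}, and $\Gbil$ acts trivially on $W$ by Lemma~\ref{kernel}.

To see that $F\in W$ is a cusp form we must check, for each $g\in\Sp(4,\QQ)$, that $(F|g)(\diag(\tau_1,\tau_3))\to0$ as $\tau_1\to i\infty$. As usual, this condition depends only on the boundary component determined by $g$, that is, on the line spanned by $gv_1$. Choose $h\in G_1G_2$ such that $h^{-1}gv_1$ has the form $(*,0;*,0)$. Then we may replace $g$ by $h\diag(U,{}^\top U^{-1})$ for a suitable $U\in\operatorname{GL}(2,\QQ)$, so that
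\[
(F|g)(Z)=(\det U)^3\,(F|h)(UZ\,{}^\top U).
\]
Since $F|h\in W$, this is an absolutely convergent Fourier series whose indices $\frac12{}^\top UNU$ are all positive definite. It therefore tends to~$0$.
\end{proof}

Freitag's theorem (\cite{Fr}, Section~III.2; see also \cite{GH}, equation~(1.15)) says the following. If $\Gamma\subset\Sp(4,\ZZ)$ is any congruence subgroup and $X$ is a smooth projective model of $\Gamma\backslash\HH_2$, then
\[
F\longmapsto F\,d\tau_1\wedge d\tau_2\wedge d\tau_3
\]
identifies the cusp forms of weight~$3$ for $\Gamma$ with $H^0(K_X)$. This applies to $\Gbil$, which contains the principal congruence subgroup of level~$36$. So each $\Theta_{\alpha,\beta}$ defines a canonical form on a smooth projective model $X$ of~$\Abil$.

\section{Fourier coefficients}

We single out three of the series $\Theta_{\alpha,\alpha}$. For $p=2$ and $\alpha=1+L$ we call the series $\Theta$. For $p=3$ we call it $\Theta'$ if $\alpha=(1,0)+L$, and $\Theta''$ if $\alpha=(1,1)+L$.

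\begin{proposition}\label{independent}
The cusp forms $\Theta$, $\Theta'$ and $\Theta''$ are linearly independent.
\end{proposition}

\begin{proof}
The translation $\tau\mapsto\tau+1$ multiplies them by $-1$, $\rho$ and $\rho^2$ respectively. These numbers are distinct, so it is enough to find one nonzero Fourier coefficient of each.

For $\Theta$ take the coefficient of $e(\tau/2+2z+w/2)$. Here $x$ and $y$ lie in $\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, and $x\cdot\sigma y=(xy^{-1})\cdot(2+\mathbf i+\mathbf j)$ equals $2$ exactly when $x=y$. Each of these eight pairs contributes $\operatorname{Re}\big(\mathbf i(2+\mathbf i+\mathbf j)\big)=-1$, so the coefficient is~$-8$.

For $p=3$ put $[\xi,\eta]=\frac23\operatorname{Re}(\sqrt{-3}\,\bar\xi\eta)$. Then $[\rho^m,\rho^n]$ is the element of $\{0,\pm1\}$ congruent to $m-n$ mod~$3$. We have
\[
x\cdot\sigma y=l_1+l_2,\qquad x\cdot J\sigma y=l_2-l_1,
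\]
where $l_1=[x_1,y_1]+[x_2,y_2]$ and $l_2=[x_2,y_1]-[x_1,y_2]$.

For $\Theta'$ take the coefficient of $e(\tau/3+z+w/3)$. Here $x=(\rho^m,0)$ and $y=(\rho^n,0)$, so $l_2=0$, and $l_1=1$ exactly when $x=\rho y$. Each of these three pairs contributes $-1$, so the coefficient is~$-3$.

For $\Theta''$ take the coefficient of $e(2\tau/3+3z+2w/3)$. Here $x=(\rho^{m_1},\rho^{m_2})$ and $y=(\rho^{n_1},\rho^{n_2})$, and $(l_1,l_2)$ must be $(1,2)$ or $(2,1)$. If $l_2=2$ then $m_2-n_1\equiv1$ and $m_1-n_2\equiv-1\bmod3$. Adding gives $l_1\equiv0\bmod3$, which excludes the first case. So $l_1=2$, which means that $x=\rho y$. Then $l_2=0$, $-1$ or $1$ according as $n_2-n_1\equiv0$, $1$ or $2\bmod 3$. Again there are three pairs, each contributing $-1$, so the coefficient is~$-3$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Propositions~\ref{modular} and~\ref{independent} and Freitag's theorem, $h^0(K_X)\ge3$. The ratio of two independent canonical forms is a nonconstant rational function on $X$. Hence the image of the canonical map has positive dimension, and $\kappa(X)\ge1$.
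\end{proof}

\noindent\textsl{Remark.} The eigenvalues $-1$, $\rho$ and $\rho^2$ are also those of the three lifts used in~\cite{SS}. We expect our series to be multiples of those lifts, but we neither prove nor use this. Nor do we determine their divisors, which Theorem~A does not require.

\end{document}
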